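\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of stability for all frequencies]{A short proof of the stability of standing waves for one-dimensional nonlinear Schr\"odinger equations with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Fukaya, Ikeda, and Kikuchi: for one-dimensional nonlinear Schr\"odinger equations with a class of even potentials, ground states are orbitally stable at every frequency in the $L^2$-subcritical and critical cases. A monotone change of variables and the inequalities of Picone and Jensen show that any positive even solution is, up to phase, the only minimizer of the energy at its mass. Both the uniqueness and the stability of the ground state follow from this fact. The proof uses neither the linearized operator nor differentiation in the frequency.
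\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the equation
\begin{equation}\label{NLS}
 i\psi_t=-\psi_{xx}+V(x)\psi-|\psi|^{p-1}\psi,\qquad (t,x)\in\R\times\R,
\end{equation}
where $p>1$. Equations of this type model, for example, an attractive Bose--Einstein condensate in an elongated trap. Our first hypothesis on the real potential $V$ is the following.
\begin{enumerate}
\item[(V1)] $V\in L^1_{\mathrm{loc}}(\R)\cap C^1(\R\setminus\{0\})$ is even, and $V'\ge0$, $V'\not\equiv0$ on $(0,\infty)$.
\end{enumerate}

\begin{definition}
Let $X:=\{u\in H^1(\R;\mathbb{C})\colon V|u|^2\in L^1(\R)\}$ and
\[
 \omega_1:=-\inf\Bigl\{\int_\R(|u'|^2+V|u|^2)\,dx\colon u\in X,\ \|u\|_{L^2}=1\Bigr\}.
\]
For $\omega>\omega_1$ we set
\[
 \|u\|_{X_\omega}^2:=\int_\R\bigl(|u'|^2+(V+\omega)|u|^2\bigr)\,dx,\qquad \|u\|_X:=\|u\|_{X_{\omega_1+1}}.
\]
\end{definition}

The number $\omega_1$ is finite, these norms are equivalent, and they make $X$ a real Hilbert space embedded in $H^1(\R)$ (see Appendix~\ref{sec-norm}). The energy is
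\[
 E(u):=\frac12\int_\R(|u'|^2+V|u|^2)\,dx-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1},
\]
and we call $\|u\|_{L^2}^2$ the mass. As in \cite{FIK}, local solvability is taken as a hypothesis.

\begin{assumption}\label{lwp}
Each $\psi_0\in X$ is the initial value of a solution $\psi\in C([0,T_0),X)$ of \eqref{NLS} that conserves energy and mass, where $T_0>0$ depends only on a bound for $\|\psi_0\|_X$.
\end{assumption}

A \emph{standing wave} is a solution $e^{i\omega t}\phi(x)$ of \eqref{NLS}. Its profile solves
\begin{equation}\label{sp}
 -\phi''+(V+\omega)\phi-|\phi|^{p-1}\phi=0,\qquad x\in\R,
\end{equation}
and so is a critical point of the action $S_\omega(u):=E(u)+\frac\omega2\|u\|_{L^2}^2$. We write $\mathcal A_\omega$ for the set of nonzero solutions of \eqref{sp} in $X$. The set of \emph{ground states} is
\[
 \mathcal G_\omega:=\{u\in\mathcal A_\omega\colon S_\omega(u)\le S_\omega(v)\text{ for all }v\in\mathcal A_\omega\}.
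\]

\begin{definition}
The standing wave $e^{i\omega t}\phi$ is \emph{orbitally stable} if to each $\e>0$ there corresponds $\delta>0$ with this property: whenever $\|\psi_0-\phi\|_X<\delta$, the solution starting from $\psi_0$ is global and
\[
 \sup_{t>0}\inf_{\theta\in\R}\|\psi(t)-e^{i\theta}\phi\|_X<\e .
\]
\end{definition}

We review what is known. For $V\equiv0$, Cazenave and Lions \cite{CL} proved stability (modulo translations as well) when $p<5$, while instability holds for $p=5$ by Weinstein \cite{W} and for $p>5$ by Berestycki and Cazenave \cite{BC}. The theory of Grillakis, Shatah, and Strauss \cite{GSS} reduces stability to spectral conditions on $S_\omega''(\phi_\omega)$ and the slope condition $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2>0$ along a branch of ground states $\phi_\omega$.

With a potential, the slope can no longer be read off from scaling. Perturbative arguments give stability for $\omega$ near $\omega_1$ (Rose and Weinstein \cite{RW}) and for large $\omega$ (Fukuizumi and Ohta \cite{FO}, Fukuizumi \cite{F}). McLeod, Stuart, and Troy \cite{MST} reached all frequencies for a class of bounded potentials. Hajaiej and Song \cite{HS} derived the slope condition from the sign changes of $\partial_\omega\phi_\omega$ under hypotheses on the branch. Fukaya, Ikeda, and Kikuchi \cite{FIK}, adapting an argument of Noris, Tavares, and Verzini \cite{NTV}, treated all frequencies for potentials that may be unbounded or singular and satisfy the following condition.
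\begin{enumerate}
\item[(V2)] $2V(r)+rV'(r)$ is non-decreasing on $(0,\infty)$.
\end{enumerate}
For $p=5$ they also ask that this function be nonconstant, which, as they observe, follows from (V1). Examples are $V(x)=x^2$ and $V(x)=-|x|^{-\alpha}$ with $0<\alpha<1$. Recently Bai \cite{Bai} verified the slope condition for the two-dimensional cubic equation with harmonic and quartic traps.

We prove the following two theorems. The second is the main theorem of \cite{FIK}, and we deduce it from the first.

\begin{theorem}\label{thm-gs}
Let $1<p\le5$ and $\omega>\omega_1$, and assume \textup{(V1)} and \textup{(V2)}. Then $\mathcal A_\omega$ contains exactly one positive even function $\phi_\omega$, and the following hold.
\begin{enumerate}
\item[(i)] $\mathcal G_\omega=\{e^{i\theta}\phi_\omega\colon\theta\in\R\}$.
\item[(ii)] $\mathcal G_\omega$ is the set of minimizers of $E$ on $\{u\in X\colon\|u\|_{L^2}=\|\phi_\omega\|_{L^2}\}$.
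\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-stab}
Let $1<p\le5$, and assume \textup{(V1)}, \textup{(V2)}, and Assumption~\ref{lwp}. Then $e^{i\omega t}\phi$ is orbitally stable for every $\omega>\omega_1$ and every $\phi\in\mathcal G_\omega$.
\end{theorem}

The proof in \cite{FIK} passes through a uniqueness theorem for \eqref{sp}, non-degeneracy, a Morse index computation, the $C^1$ dependence on $\omega$, a study of the sign of the frequency derivative, and the theory of \cite{GSS}. We replace all of these by one comparison of energies, Lemma~\ref{lem-key}. Besides standard facts on Sobolev spaces and ordinary differential equations, we quote only the basic properties of the Schwarz rearrangement and the Brezis--Lieb lemma. On the other hand, we do not recover the non-degeneracy or the positivity of the derivative of the mass obtained in \cite{FIK}.

\begin{remark}
The comparison was suggested by a convexity, which we describe only as motivation. For a positive even $u$, take $m=\int_0^xu^2\,dy$ as the variable and $\sigma=u^4$ as the unknown. Then
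\[
 E(u)=\int\Bigl(\frac{\sigma_m^2}{16\,\sigma}-\frac2{p+1}\sigma^{\frac{p-1}4}+V(x(m))\Bigr)dm,\qquad x(m)=\int_0^m\sigma^{-1/2}\,dm'.
\]
The first term is convex in $\sigma$, and the second is convex exactly when $p\le5$. The third is convex because $x(m)^{-2}$ is concave in $\sigma$, while (V1) and (V2) make $V$ a non-increasing convex function of $r^{-2}$.
\end{remark}

Several ingredients come from earlier work. The closest in method is that of Calvez, Carrillo, and Hoffmann \cite{CCH} and of Carrillo, Hoffmann, Mainini, and Volzone \cite{CHMV}. They use the monotone transport map and Jensen's inequality to show that stationary states of one-dimensional aggregation--diffusion equations are global minimizers. Transport proofs of Gagliardo--Nirenberg inequalities appear in \cite{CNV,DELL}, and the link between Picone's identity and convexity is discussed in \cite{BF}. At the linearized level, Luo \cite{Luo} proves positivity on the mass constraint for a double-power equation in $\R^3$ by passing to a primitive of the perturbation of the density. The existence argument in Section~\ref{sec-ex} and the function $J$ in Section~\ref{sec-min} are standard and also occur in \cite{FIK}. The comparison of action and energy along rays in Section~\ref{sec-uni} is in the spirit of \cite{DST}, and Section~\ref{sec-sta} is a local form of the argument of \cite{CL}. What we add is Lemma~\ref{lem-key}, in which the kinetic, nonlinear, and potential terms balance exactly.

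Section~\ref{sec-ex} constructs a positive even solution, and Section~\ref{sec-min} shows that it minimizes the energy at its mass. Theorems~\ref{thm-gs} and \ref{thm-stab} are proved in Sections~\ref{sec-uni} and \ref{sec-sta}, respectively. From now on, $1<p\le5$, $\omega>\omega_1$, and (V1) and (V2) hold.

\section{Existence of a positive even solution}\label{sec-ex}

If $\phi\in X$ solves \eqref{sp}, then $\phi''\in L^1_{\mathrm{loc}}(\R)$. Hence $\phi'$ is locally absolutely continuous on $\R$ and $\phi\in C^2(\R\setminus\{0\})$. Since $V\in L^1_{\mathrm{loc}}(\R)$, Gronwall's inequality shows that a solution is determined on all of $\R$ by its Cauchy data at one point.

For $u\in H^1(\R)$, let $u^*$ be the Schwarz rearrangement of $|u|$, that is, the nonnegative even function, non-increasing in $|x|$, that is equimeasurable with $|u|$. It belongs to $H^1(\R)$, and
\begin{equation}\label{PS}
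 \|u^*\|_{L^q}=\|u\|_{L^q}\quad(q\ge2),\qquad \|(u^*)'\|_{L^2}\le\||u|'\|_{L^2}\le\|u'\|_{L^2};
\end{equation}
see \cite[Section~3.3, Theorem~6.17, and Lemma~7.17]{LL}.

\begin{lemma}\label{lem-re}
If $u\in X$, then $u^*\in X$ and $\int_\R V(u^*)^2\,dx\le\int_\R V|u|^2\,dx$. In the case of equality, $|u(r)|=u^*(r)$ at every $r>0$ with $V'(r)>0$.
\end{lemma}

\begin{proof}
Let $r>0$ and $c:=u^*(r)^2$. By equimeasurability, $\int_{|x|<r}((u^*)^2-c)\,dx=\int_\R(|u|^2-c)_+\,dx$, so
\[
 D(r):=\int_{|x|<r}\bigl((u^*)^2-|u|^2\bigr)dx=\int_{|x|<r}(c-|u|^2)_+\,dx+\int_{|x|>r}(|u|^2-c)_+\,dx .
\]
Thus $D(r)\ge0$, and $D(r)=0$ forces $|u(r)|^2=c$ by continuity. Now write
\[
 V(x)=V(1)+\int_1^\infty V'(r)1_{\{|x|>r\}}\,dr-\int_0^1V'(r)1_{\{|x|<r\}}\,dr,
\]
where the last term is integrable in $x$. Tonelli's theorem and $\|u^*\|_{L^2}=\|u\|_{L^2}$ give
\[
 \int_\R V|u|^2\,dx=\int_\R V(u^*)^2\,dx+\int_0^\infty V'(r)D(r)\,dr .
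\]
Since $V'D$ is nonnegative and continuous, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-ex}
The set $\mathcal A_\omega$ contains a positive even function.
\end{lemma}

\begin{proof}
Minimize $\|w\|_{X_\omega}^2$ subject to $\|w\|_{L^{p+1}}=1$. By \eqref{PS} and Lemma~\ref{lem-re}, there is a minimizing sequence with $w_n=w_n^*$. It is bounded in $H^1(\R)$, so $0\le w_n(x)\le C\min\{1,|x|^{-1/2}\}$. A subsequence converges weakly in $X$ and pointwise to an even function $w\ge0$. Since $p+1>2$, dominated convergence gives $\|w\|_{L^{p+1}}=1$, and so $w$ is a minimizer. It solves $-w''+(V+\omega)w=\mu w^p$ with $\mu=\|w\|_{X_\omega}^2>0$. Hence $\phi:=\mu^{1/(p-1)}w\in\mathcal A_\omega$. At a zero of $\phi$ we would also have $\phi'=0$, which would give $\phi\equiv0$. Therefore $\phi>0$.
\end{proof}

\section{Minimality of the energy at fixed mass}\label{sec-min}

In the rest of the paper, $\phi$ denotes any positive even element of $\mathcal A_\omega$. The aim of this section is the following result.

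\begin{theorem}\label{thm-min}
If $u\in X$ and $\|u\|_{L^2}=\|\phi\|_{L^2}$, then $E(u)\ge E(\phi)$. Equality holds only if $u=e^{i\theta}\phi$ for some $\theta\in\R$.
\end{theorem}

We need two observations. First, $(r^3V')'=r^2(2V+rV')'$ in the sense of distributions on $(0,\infty)$. Hence (V1) and (V2) give
\begin{equation}\label{V3}
 r^3V'(r)\text{ is non-decreasing},\qquad V'(r)>0\text{ for all large }r.
\end{equation}
Second, the function
\[
 J:=\frac12(\phi')^2-\frac12(V+\omega)\phi^2+\frac1{p+1}\phi^{p+1}
\]
is integrable on $(0,\infty)$ and satisfies $J'=-\frac12V'\phi^2\le0$. It therefore tends to $0$ at infinity, and
\begin{equation}\label{J}
 J(r)=\frac12\int_r^\infty V'(t)\phi(t)^2\,dt\ge0 .
\end{equation}
By \eqref{sp},
\begin{equation}\label{k}
 k:=\frac12\bigl((\phi')^2-\phi\phi''\bigr)=J+\frac{p-1}{2(p+1)}\phi^{p+1}>0,
 \qquad \int_0^\infty k\,dr=\int_0^\infty(\phi')^2\,dr,
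\end{equation}
where the last equality comes from testing \eqref{sp} with $\phi$.

\begin{lemma}\label{lem-key}
Let $u\in X$ satisfy $u=u^*$ and $\|u\|_{L^2}=\|\phi\|_{L^2}$. Then $E(u)\ge E(\phi)$, with equality only if $u=\phi$.
\end{lemma}

\begin{proof}
Let $(-R,R)$, with $0<R\le\infty$, be the set where $u>0$. Since the masses agree, the relation
\[
 \int_0^{T(r)}u^2\,dx=\int_0^r\phi^2\,dx
\]
defines a $C^1$ diffeomorphism $T\colon[0,\infty)\to[0,R)$ with $u(T)^2T'=\phi^2$. Put
\[
 \rho:=u(T)^2,\qquad s:=\frac{\rho}{\phi^2}=\frac1{T'} .
\]
Then $\rho$ belongs to $H^1$ on bounded subintervals of $[0,\infty)$, and $\rho(r)\to0$ as $r\to\infty$. In this proof, integrals without limits are taken over $(0,\infty)$. The substitution $x=T(r)$ gives
\[
 \int(u')^2=\int\frac{(\rho')^2}{4\phi^2},\qquad
 \int u^{p+1}=\int\phi^{p+1}s^{\frac{p-1}2},\qquad
 \int Vu^2=\int V(T)\phi^2 .
\]
We compare each of these with its value at $\phi$.

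\smallskip\noindent\emph{Step 1: the kinetic term.}
For $\eta>0$, the function $w:=(\rho-\eta)_+$ has bounded support, and $|w'|\le|\rho'|$. We integrate Picone's identity
\[
 \frac{(w')^2}{4\phi^2}=\Bigl(\frac{w'}{2\phi}-\frac{\phi'w}{\phi^2}\Bigr)^2+\frac{\phi'}{2\phi}\Bigl(\frac{w^2}{\phi^2}\Bigr)'
\]
and integrate the last term by parts. Since $\phi'(0)=0$ and $(\phi'/2\phi)'=-k/\phi^2$, we obtain $\int(u')^2\ge\int kw^2/\phi^4$. As $\eta\downarrow0$, monotone convergence yields $\int(u')^2\ge\int ks^2$. By \eqref{k}, the integrals $\int Js^2$ and $\int\phi^{p+1}s^2$ are then finite, and
\begin{equation}\label{kin}
 \int\bigl((u')^2-(\phi')^2\bigr)\ge\int k\,(s^2-1).
\end{equation}

\smallskip\noindent\emph{Step 2: the nonlinear term.}
Since $p\le5$, the function $t\mapsto t^{(p-1)/4}$ is concave, so $s^{(p-1)/2}-1\le\frac{p-1}4(s^2-1)$. Hence
\begin{equation}\label{non}
 -\frac2{p+1}\int\bigl(u^{p+1}-\phi^{p+1}\bigr)\ge-\frac{p-1}{2(p+1)}\int\phi^{p+1}(s^2-1).
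\end{equation}

\smallskip\noindent\emph{Step 3: the potential term.}
Let $r>0$. By \eqref{V3}, whichever of $r$ and $T(r)$ is larger,
\begin{equation}\label{tan}
 V(T(r))-V(r)\ge r^3V'(r)\int_r^{T(r)}\frac{dt}{t^3}=\frac{V'(r)}2\Bigl(r-\frac{r^3}{T(r)^2}\Bigr).
\end{equation}
Jensen's inequality for $t\mapsto t^{-2}$ gives
\begin{equation}\label{jen}
 \int_0^rs^2\,dt=\int_0^r(T')^{-2}\,dt\ge r\Bigl(\frac1r\int_0^rT'\,dt\Bigr)^{-2}=\frac{r^3}{T(r)^2}.
\end{equation}
Thus $V(T(r))-V(r)\ge-\frac12V'(r)\int_0^r(s^2-1)\,dt$. We multiply by $\phi(r)^2$ and integrate. Fubini's theorem applies because $\int J(s^2+1)<\infty$, and with \eqref{J} it gives
\begin{equation}\label{pot}
 \int V\bigl(u^2-\phi^2\bigr)\ge-\int J\,(s^2-1).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Since $u$ and $\phi$ are even, the left-hand sides of \eqref{kin}, \eqref{non}, and \eqref{pot} add up to $E(u)-E(\phi)$. By \eqref{k}, the right-hand sides add up to $0$. Hence $E(u)\ge E(\phi)$.

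If $E(u)=E(\phi)$, then \eqref{pot} is an equality. By continuity, so is \eqref{tan} for every $r>0$, and so is \eqref{jen} whenever $V'(r)>0$, in particular for all large $r$. The latter makes $T'$ constant, so $T(r)=\lambda r$ with $\lambda>0$. Suppose that $\lambda\ne1$. Equality in \eqref{tan} then means that $t^3V'(t)$ is constant between $r$ and $\lambda r$, for every $r>0$. Thus $V'(r)=cr^{-3}$ on $(0,\infty)$ with $c>0$, contrary to $V\in L^1_{\mathrm{loc}}(\R)$. Therefore $T(r)=r$, and $u=\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-min}]
By \eqref{PS} and Lemmas~\ref{lem-re} and \ref{lem-key},
\[
 E(u)\ge E(|u|)\ge E(u^*)\ge E(\phi).
\]
Suppose that $E(u)=E(\phi)$. Then $u^*=\phi$, and Lemma~\ref{lem-re} and \eqref{V3} give $|u(r)|=\phi(r)$ for all large $r$. Moreover, $|u|$ minimizes $E$ at its mass, so it solves \eqref{sp} with some Lagrange multiplier in place of $\omega$. Since $|u|=\phi$ on an interval, this multiplier is $\omega$, and uniqueness for the initial value problem gives $|u|=\phi$ on $\R$. Finally, $z:=u/\phi$ has modulus one, so $|u'|^2=(\phi')^2+\phi^2|z'|^2$. As $E(u)=E(\phi)$, the function $z$ is constant.
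\end{proof}

\section{Uniqueness of the ground state}\label{sec-uni}

We now remove the mass constraint. Put
\[
 K_\omega(u):=\|u\|_{X_\omega}^2-\|u\|_{L^{p+1}}^{p+1},
\]
and note that $K_\omega=0$ on $\mathcal A_\omega$.

\begin{lemma}\label{lem-ray}
For every $u\in X\setminus\{0\}$,
\begin{equation}\label{ray}
 S_\omega(\phi)\le S_\omega(u)+\frac{\|\phi\|_{L^2}^2-\|u\|_{L^2}^2}{2\|u\|_{L^2}^2}\,K_\omega(u),
\end{equation}
with equality only if $u=e^{i\theta}\phi$ for some $\theta\in\R$.
\end{lemma}

\begin{proof}
Let $\lambda:=\|\phi\|_{L^2}/\|u\|_{L^2}$. Theorem~\ref{thm-min} applied to $\lambda u$ gives
\[
 S_\omega(\phi)\le S_\omega(\lambda u)=S_\omega(u)+\frac{\lambda^2-1}2K_\omega(u)-\|u\|_{L^{p+1}}^{p+1}\int_1^\lambda(t^p-t)\,dt .
\]
The last integral is positive unless $\lambda=1$. This proves \eqref{ray}, and the case of equality follows from that in Theorem~\ref{thm-min}.
\end{proof}

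\begin{proof}[Proof of Theorem~\ref{thm-gs}]
By Lemma~\ref{lem-ex}, a positive even $\phi\in\mathcal A_\omega$ exists. For $u\in\mathcal A_\omega$, inequality \eqref{ray} reads $S_\omega(\phi)\le S_\omega(u)$, with equality only if $u=e^{i\theta}\phi$. Hence $\mathcal G_\omega=\{e^{i\theta}\phi\colon\theta\in\R\}$. This holds for every positive even $\phi\in\mathcal A_\omega$, so there is only one such function, and (i) is proved. Assertion (ii) is Theorem~\ref{thm-min}.
\end{proof}

\section{Proof of stability}\label{sec-sta}

In this section $\|\cdot\|:=\|\cdot\|_{X_\omega}$ and $\kappa:=\omega-\omega_1$, so that $\kappa\|v\|_{L^2}^2\le\|v\|^2$. Since $X\hookrightarrow L^{p+1}(\R)$ and $K_\omega(\phi)=0$, we can fix $\e_0\in(0,\|\phi\|)$ such that
\begin{alignat}{2}
 S_\omega(v)&\ge\tfrac14\|v\|^2&\qquad&\text{if }\|v\|\le2\e_0,\label{small}\\
 |K_\omega(u)|&\le\tfrac\kappa4\|u\|_{L^2}^2&&\text{if }\|u-\phi\|\le\e_0.\label{near}
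\end{alignat}
We use the Brezis--Lieb lemma \cite{BL}: if $(u_n)$ is bounded in $L^q$, $1\le q<\infty$, and $u_n\to u$ almost everywhere, then $\|u_n\|_{L^q}^q-\|u_n-u\|_{L^q}^q\to\|u\|_{L^q}^q$.

\begin{lemma}\label{lem-cpt}
Suppose that $\|u_n-\phi\|\le\e_0$, $S_\omega(u_n)\to S_\omega(\phi)$, and $\|u_n\|_{L^2}\to\|\phi\|_{L^2}$. Then a subsequence of $(u_n)$ converges in $X$ to $e^{i\theta}\phi$ for some $\theta\in\R$.
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\to u$ weakly in $X$ and pointwise, and the norms of $v_n:=u_n-u$ converge to some $a\ge0$. We have $\|u-\phi\|\le\e_0$, so $u\ne0$ and $\|v_n\|\le2\e_0$. Weak convergence, the Brezis--Lieb lemma, and \eqref{small} give
\begin{gather*}
 S_\omega(\phi)-S_\omega(u)=\lim_{n\to\infty}S_\omega(v_n)\ge\frac{a^2}4,\\
 0\le\|\phi\|_{L^2}^2-\|u\|_{L^2}^2=\lim_{n\to\infty}\|v_n\|_{L^2}^2\le\frac{a^2}\kappa .
\end{gather*}
Inserting these bounds and \eqref{near} into \eqref{ray}, we find $a^2/4\le a^2/8$. Hence $a=0$, that is, $u_n\to u$ in $X$. Then $u$ has the same mass and energy as $\phi$, and Theorem~\ref{thm-min} gives $u=e^{i\theta}\phi$.
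\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stab}]
By Theorem~\ref{thm-gs} and phase invariance, it suffices to treat the positive even solution $\phi$. We may also use the norm $\|\cdot\|$, which is equivalent to $\|\cdot\|_X$. Put $d(u):=\min_{\theta\in\R}\|u-e^{i\theta}\phi\|$, and let $0<\e\le\e_0$. We claim that every solution starting close enough to $\phi$ satisfies $d(\psi(t))<\e$ as long as it exists.

Otherwise, by continuity in time, there are solutions $\psi_n$ and times $t_n$ with $\psi_n(0)\to\phi$ in $X$ and $d(\psi_n(t_n))=\e$. Choose $\theta_n$ so that $u_n:=e^{-i\theta_n}\psi_n(t_n)$ satisfies $\|u_n-\phi\|=\e$. By the conservation laws, Lemma~\ref{lem-cpt} applies to $(u_n)$. Thus $d(u_n)\to0$ along a subsequence, which contradicts $d(u_n)=\e$.

This proves the claim. In particular, these solutions stay bounded in $X$, so they are global by Assumption~\ref{lwp}. Since $\e\in(0,\e_0]$ was arbitrary, the proof is complete.
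\end{proof}

\appendix

\section{Equivalence of the norms}\label{sec-norm}

Let $V_\pm:=\max\{\pm V,0\}$. By (V1) and $\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|u'\|_{L^2}$,
\[
 \int_\R V_-|u|^2\,dx\le\|V\|_{L^1(-1,1)}\|u\|_{L^\infty}^2+V_-(1)\|u\|_{L^2}^2\le\frac12\|u'\|_{L^2}^2+C\|u\|_{L^2}^2 .
\]
Hence $\omega_1$ is finite, and for $\omega>\omega_1$,
\[
 \frac12\|u'\|_{L^2}^2+\int_\R V_+|u|^2\,dx\le\|u\|_{X_\omega}^2+(C+|\omega|)\|u\|_{L^2}^2 .
\]
Since $(\omega-\omega_1)\|u\|_{L^2}^2\le\|u\|_{X_\omega}^2$, the norm $\|u\|_{X_\omega}$ is equivalent to the norm $(\|u\|_{H^1}^2+\int_\R V_+|u|^2\,dx)^{1/2}$, for which $X$ is complete.

\begin{thebibliography}{99}

\bibitem{Bai} M.~Bai, \emph{Strict mass monotonicity for the two-dimensional Gross--Pitaevskii equation with harmonic and quartic traps}, arXiv:2612.26125.

\bibitem{BC} H.~Berestycki and T.~Cazenave, \emph{Instabilit\'e des \'etats stationnaires dans les \'equations de Schr\"odinger et de Klein--Gordon non lin\'eaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{293} (1981), 489--492.

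\bibitem{BF} L.~Brasco and G.~Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. \textbf{37} (2014), 769--799.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CCH} V.~Calvez, J.~A. Carrillo, and F.~Hoffmann, \emph{The geometry of diffusing and self-attracting particles in a one-dimensional fair-competition regime}, arXiv:1612.08225.

\bibitem{CHMV} J.~A. Carrillo, F.~Hoffmann, E.~Mainini, and B.~Volzone, \emph{Ground states in the diffusion-dominated regime}, arXiv:1705.03519.

\bibitem{CL} T.~Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret, and C.~Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

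\bibitem{DELL} J.~Dolbeault, M.~J. Esteban, A.~Laptev, and M.~Loss, \emph{One-dimensional Gagliardo--Nirenberg--Sobolev inequalities: remarks on duality and flows}, J. London Math. Soc. (2) \textbf{90} (2014), 525--550.

\bibitem{DST} S.~Dovetta, E.~Serra, and P.~Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023), 1545--1576.

\bibitem{FIK} N.~Fukaya, M.~Ikeda, and H.~Kikuchi, \emph{Stability of standing waves for all frequencies to nonlinear Schr\"odinger equations with potentials in one dimension}, arXiv:2509.23016.

\bibitem{F} R.~Fukuizumi, \emph{Stability of standing waves for nonlinear Schr\"odinger equations with critical power nonlinearity and potentials}, Adv. Differential Equations \textbf{10} (2005), 259--276.

\bibitem{FO} R.~Fukuizumi and M.~Ohta, \emph{Stability of standing waves for nonlinear Schr\"odinger equations with potentials}, Differential Integral Equations \textbf{16} (2003), 111--128.

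\bibitem{GSS} M.~Grillakis, J.~Shatah, and W.~Strauss, \emph{Stability theory of solitary waves in the presence of symmetry. I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{HS} H.~Hajaiej and L.~Song, \emph{Uniqueness of normalized ground states for NLS models}, arXiv:2302.09681.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics, vol.~14, American Mathematical Society, 2001.

\bibitem{Luo} H.~Luo, \emph{Uniqueness of positive normalized solutions for the double-power nonlinear Schr\"odinger equation in $\R^3$}, arXiv:2611.38524.

\bibitem{MST} J.~B. McLeod, C.~A. Stuart, and W.~C. Troy, \emph{Stability of standing waves for some nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{16} (2003), 1025--1038.

\bibitem{NTV} B.~Noris, H.~Tavares, and G.~Verzini, \emph{Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains}, Anal. PDE \textbf{7} (2014), 1807--1838.

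\bibitem{RW} H.~A. Rose and M.~I. Weinstein, \emph{On the bound states of the nonlinear Schr\"odinger equation with a linear potential}, Phys. D \textbf{30} (1988), 207--218.

\bibitem{W} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1982/83), 567--576.

\end{thebibliography}

\end{document}
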